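# Spin Dynamics of the Triangular Heisenberg Antiferromagnet: A Rigorous Large-Spin Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamical structure factor of the spin-$S$ Heisenberg antiferromagnet on the triangular lattice, using Schwinger boson coherent states with the local constraint imposed exactly. We prove that at every wave vector, in the thermodynamic limit, it has a two-term expansion in $1/S$, given by linear spin wave theory (LSWT) and its one-loop correction. No long-range order or symmetry-breaking field is assumed. It follows that the mean-field mass of order $\sqrt S$ at the ordering wave vectors is absent, and that no magnon line is split on that scale. Magnons of long wavelength are shown to have the Lorentzian wings of spontaneous decay.

## Introduction

The triangular Heisenberg antiferromagnet is the simplest quantum magnet in which frustration forces the spins out of a collinear arrangement. Numerical work favors $120^\circ$ order even for $S=\frac12$ [1], and much of the present interest concerns the excitations.

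These have mainly been described in two ways. LSWT gives three massless modes [2]. At the next order in $1/S$ the dispersion is renormalized [3], the magnons can decay [4], and a two-magnon continuum appears [5]. The alternative is Schwinger boson theory. Mattsson [6] found a mean-field solution that reproduces LSWT at infinite spin, but gives two of the modes a gap growing roughly as $S^{1/2}$. Later work included Gaussian fluctuations, restored the Goldstone modes and recovered the LSWT structure factor at $S=\infty$ [7]. In the most recent study of that theory [8], one decoupling splits the magnon at the $M$ point into two branches about $1.2J\sqrt S$ apart, and another decoupling speeds up the approach to LSWT.

All these calculations assume an ordered state and discard terms without estimating them. The rigorous results closest to our problem concern the classical limit of the thermodynamics [9] and of the dynamics [10], and the spin wave free energy of ferromagnets [11]. We have not found a published proof that either approximation describes the spectrum of the triangular model.

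Here we determine the spectrum of the model itself through relative order $1/S$. Its frequency moments are expectation values of local operators. We evaluate them by showing that the energy and the uncertainty principle together fix the local fluctuations, and we then recover the spectrum from its moments by positivity. The one-loop terms that emerge are familiar from perturbation theory [3–5]. What is new is the proof that they are the true asymptotics.

## The model

The Hamiltonian is

$$
\mathcal H=J\sum_{x,\alpha}\mathbf S_x\cdot\mathbf S_{x+\alpha},\qquad J>0, \tag{1}
$$

on a periodic triangular lattice of $N=L^2$ sites, with $L$ a multiple of 3. Here $\alpha$ runs over $(1,0)$ and $(-\frac12,\pm\frac{\sqrt3}2)$. The vector $Q=(-4\pi/3,0)$ satisfies $Q\cdot\alpha=2\pi/3$ modulo $2\pi$.

We write $\langle\cdot\rangle$ for the Gibbs state at temperature $T$, which at $T=0$ is the uniform mixture of the ground states. It has all the symmetries of (1). Limits are taken along an arbitrary sequence with

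$$
S\to\infty,\qquad L\to\infty,\qquad \frac{T\ln S}{JS}\to0 . \tag{2}
$$

In particular, $L$ may be sent to infinity first.

Put $\sigma=S+\frac12$ and $\mathbf S_k=N^{-1/2}\sum_xe^{-ik\cdot x}\mathbf S_x$. Let the eigenstates $|i\rangle$ have energies $E_i$ and Gibbs weights $p_i$, and let $\omega_{ij}=(E_j-E_i)/J\sigma$. We describe the dynamics by a positive measure $\nu_k$ in the variable $\lambda=\omega^2$:

$$
\nu_k(f)=\frac1\sigma\sum_{\mu=1}^3\sum_{i,j}(p_i-p_j)\,\omega_{ij}\,|\langle j|S^\mu_k|i\rangle|^2f(\omega_{ij}^2). \tag{3}
$$

At $T=0$ this is the inelastic dynamical structure factor, multiplied by $2\omega/\sigma$.

For classical unit spins the energy is $h=\sum\mathbf s_x\cdot\mathbf s_{x+\alpha}$, and the Poisson bracket is $\{s^1_x,s^2_x\}=s^3_x$ with its cyclic permutations. Near a $120^\circ$ state we use Villain's canonical coordinates $\xi=(u,v)$ [12]:

$$
s_x^1+is_x^2=e^{iQ\cdot x}w_x,\qquad w_x=\sqrt{1-v_x^2}\,e^{iu_x},\qquad s^3_x=v_x .
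$$

We write $F_j$ for the term of degree $j$ in the Taylor series of a function $F$ at $\xi=0$. On a bond with $y=x+\alpha$ and $d=u_y-u_x$,

$$
\begin{aligned}
\mathbf s_x\cdot\mathbf s_y={}&-\tfrac12-\tfrac{\sqrt3}2d+\Big[\tfrac14(d^2+v_x^2+v_y^2)+v_xv_y\Big]+\tfrac{\sqrt3}{12}\Big[d^3+3d(v_x^2+v_y^2)\Big]\\
&+\Big[\tfrac1{16}(v_x^2-v_y^2)^2-\tfrac18d^2(v_x^2+v_y^2)-\tfrac1{48}d^4\Big]+\dots
\end{aligned} \tag{4}
$$

The linear terms cancel in $h$, and $h_2=\frac12\sum_k(a_k|u_k|^2+b_k|v_k|^2)$. Our notation is

$$
\begin{gathered}
\gamma_k=\tfrac13\sum_\alpha\cos k\cdot\alpha,\qquad \tau_k=\sum_\alpha\sin k\cdot\alpha,\\
a_k=3(1-\gamma_k),\quad b_k=3(1+2\gamma_k),\quad \varepsilon_k=\sqrt{a_kb_k},\quad r_k=\sqrt{b_k/a_k}.
\end{gathered}
$$

The LSWT frequency $\varepsilon_k$ vanishes only at $0$ and $\pm Q$, with velocities $c_0=3\sqrt3/2$ and $c_Q=c_0/\sqrt2$.

Let $\int_q$ denote the average over the Brillouin zone. Let $\mathbb E_0$ be the centered Gaussian average in which $u$ and $v$ are independent, with spectral densities $r_q/2$ and $1/(2r_q)$. Both densities are integrable. They describe the harmonic vacuum and are invariant under the flow of $h_2$.

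## Coherent state formalism

At each site we take two Schwinger bosons and form the state $(\beta_1^\dagger+\zeta\beta_2^\dagger)^{2S}|0\rangle$, where $\zeta$ is the stereographic coordinate of $\mathbf s$. It obeys the constraint exactly. Let $\Pi_s$ project on the product of these states, and define, as in [9],

$$
\mathcal T(F)=(2S+1)^N\int F(s)\,\Pi_s\,ds,\qquad \mathbb E_S[F]=\langle\mathcal T(F)\rangle ,
$$

with $ds$ the normalized uniform measure. Then $\|\mathcal T(F)\|\le\sup|F|$, and $\mathbb E_S$ is a probability measure, the Husimi measure.

Write $A\circ B=\frac12(AB+BA)$, and let $\nabla_x$ be the gradient on the sphere at $x$. Two identities hold exactly:

$$
[S^\mu_x,\mathcal T(F)]=i\mathcal T(\{s^\mu_x,F\}),\qquad
S_x^\mu\circ\mathcal T(F)=\mathcal T\big((S+1)s_x^\mu F-\tfrac12\nabla^\mu_xF\big). \tag{5}
$$

The first expresses rotation covariance. For the second, one checks $S^\mu\circ\Pi_s=(Ss^\mu+\frac12\nabla^\mu)\Pi_s$ at the north pole and integrates by parts, using $\int\nabla^\mu F=2\int s^\mu F$.

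Let $\Delta$ be the sum of the Laplacians on the spheres, and set

$$
W(F)=\mathcal T\big(F-\Delta F/4\sigma\big).
$$

For polynomial $F$, Eq. (5) and the rule $\Delta(s^\mu F)=s^\mu\Delta F+2\nabla^\mu F-2s^\mu F$ give

$$
[S^\mu_x,W(F)]=iW(\{s_x^\mu,F\}),\qquad \sigma^{-1}S_x^\mu\circ W(F)=W(s_x^\mu F)+O(\sigma^{-2}). \tag{6}
$$

The remainder is $\mathcal T$ of a polynomial of bounded degree, in a fixed finite set of spins, with coefficients $O(\sigma^{-2})$. By (5), such remainders keep their form under $[S_x^\mu,\cdot\,]$ and $\sigma^{-1}S_x^\mu\circ$.

For commuting $A$ and $B$ we have $[AB,\cdot\,]=A\circ[B,\cdot\,]+B\circ[A,\cdot\,]$. Hence, with $\mathcal L=i[\mathcal H/J\sigma,\cdot\,]$ and $\mathcal D=\{\cdot,h\}$, induction yields

$$
\mathcal L^m S^\mu_x/\sigma=W(\mathcal D^ms^\mu_x)+O(\sigma^{-2}).
$$

Inserting eigenstates shows that

$$
\nu_k(\lambda^n)=(-1)^n\sum_{x,\mu}e^{-ik\cdot x}\big\langle-i[S_0^\mu,\mathcal L^{2n+1}S^\mu_x/\sigma]\big\rangle .
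$$

Therefore

$$
\nu_k(\lambda^n)=(-1)^n\sum_xe^{-ik\cdot x}\langle W(F^{n,x})\rangle+O(\sigma^{-2}),\qquad
F^{n,x}=\sum_\mu\{s_0^\mu,\mathcal D^{2n+1}s_x^\mu\}. \tag{7}
$$

Only $|x|\le2n+1$ contributes, so the error is uniform in $k$ and $L$. Each $F^{n,x}$ is a polynomial in finitely many spins and is invariant under global rotations.

## Zero-point fluctuations

We now show that every such invariant polynomial satisfies

$$
\langle W(F)\rangle=F(0)+\sigma^{-1}\mathbb E_0[F_2]+o(\sigma^{-1}). \tag{8}
$$

*Local geometry.* For an elementary triangle $\triangle$, let $e_\triangle=|\mathbf s_1+\mathbf s_2+\mathbf s_3|^2$ and $t_\triangle=v_1+v_2+v_3$. Then

$$
h=-\tfrac32N+\tfrac14\sum_\triangle e_\triangle,\qquad e_\triangle=\tfrac12\sum_{b\subset\triangle}d_b^2+t_\triangle^2+O(\xi^3),
$$

where $b$ labels bonds. Let $e_B$ be the sum of $e_\triangle$ over a fixed parallelogram $B$ of sites.

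When $e_\triangle=0$, two spins of the triangle determine the third. The zero set of $e_B$ is therefore a single $SO(3)$ orbit. The kernel of its Hessian consists of constant $u$ and of $v_x\propto\cos(Q\cdot x+\varphi)$, which is the tangent space of that orbit. By compactness, $e_B$ is comparable to the squared distance from the orbit. Thus a smooth invariant function of the spins in $B$, whose Taylor series starts at degree $j$, is $O(e_B^{j/2})$.

Let $\mathcal V$ be the space of finite sums $\ell=\sum(f_xu_x+g_xv_x)$, with complex coefficients, that vanish on these three zero modes. The zero modes are the common kernel of the $d_b$ and $t_\triangle$, so these span $\mathcal V$. They are the linear terms of the invariant polynomials

$$
G_b=-\tfrac2{\sqrt3}\big(\mathbf s_x\cdot\mathbf s_{x+\alpha}+\tfrac12\big),\qquad G_\triangle=\tfrac2{\sqrt3}\,\mathbf s_1\cdot(\mathbf s_2\times\mathbf s_3),
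$$

with the vertices ordered along the vectors $\alpha$. Taking linear combinations gives an invariant $G_\ell$ with linear term $\ell$. It is unique up to $O(e_B)$.

*Upper bound on the energy.* Introduce Holstein–Primakoff bosons along the $120^\circ$ directions, with canonical pairs $\hat u_x,\hat v_x$. In a fixed state with an even and bounded number of bosons, the odd terms drop out and

$$
\langle\mathbf S_x\cdot\mathbf S_y\rangle=-\tfrac12S(S+1)+S\big\langle\tfrac14(\hat d^2+\hat v_x^2+\hat v_y^2)+\hat v_x\hat v_y\big\rangle+O(1).
$$

Take the ground state of $h_2+\frac m2\sum(\hat u^2+\hat v^2)$ on an $n\times n$ torus. It is even, and for $m>0$ its local second moments are bounded uniformly in $n$. Truncate its boson number, tile the lattice with copies, and leave the remaining sites empty. The tile boundaries cost $O(1/n)$ per site in $h_2$.

Now take the limit (2), remove the truncation, and let $n\to\infty$ and then $m\to0$. Since $\langle\mathcal H\rangle$ exceeds the ground state energy by at most $TN\ln(2S+1)$, we obtain

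$$
\langle\mathcal H\rangle/JN\le-\tfrac32S(S+1)+\tfrac S2\int_q\varepsilon_q+o(S).
$$

By (5), $\langle\mathcal H\rangle=J(S+1)^2\mathbb E_S[h]$. All triangles are equivalent, so

$$
\limsup\ \tfrac12\sigma\,\mathbb E_S[e_\triangle]\le\tfrac32+\tfrac12\int_q\varepsilon_q . \tag{9}
$$

The variables $\sqrt\sigma\,G_\ell$ thus have bounded second moments. Along a subsequence they converge jointly in law to variables $\ell^\infty$. These depend linearly on $\ell$, because $\sqrt\sigma e_B\to0$ in probability. Their law $\mathbb E_\infty$ is translation invariant.

*The uncertainty principle.* We next show that

$$
\mathbb E_\infty|\ell^\infty|^2\ge\tfrac12\sum_x|f_x\pm ig_x|^2 . \tag{10}
$$

The argument combines the Cramér–Rao inequality with a bound on the Fisher information of a Husimi function, of a type known from [13].

The density $\varrho$ of $\mathbb E_S$ on $B$ is $\prod_x(1+|\zeta_x|^2)^{-2S}$ times the squared norm of a vector that is holomorphic in $\zeta$. The logarithm of such a norm is plurisubharmonic. Let $\eta$ be a smooth vector field, and put $\eta'_x=\mathbf s_x\times\eta_x$. Rotating each spin to $\zeta_x=0$, where $2\zeta_x$ is a normal coordinate to second order, we find for the Hessian

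$$
\nabla^2\ln\varrho\,(\eta,\eta)+\nabla^2\ln\varrho\,(\eta',\eta')\ge-2S|\eta|^2 .
$$

Zeros of $\varrho$ are harmless, since adding a small constant preserves its form.

Multiply by $\varrho$ and integrate. The terms containing $\nabla^2\varrho$ are $O(1)$ after two integrations by parts. With $\partial=\eta+i\eta'$ this gives

$$
\int|\partial\varrho|^2/\varrho\le2S\,\mathbb E_S|\eta|^2+O(1).
$$

One more integration by parts and the Schwarz inequality give, for smooth $\psi$,

$$
|\mathbb E_S[\partial\psi]|\le\Big[\big(2S\,\mathbb E_S|\eta|^2\big)^{1/2}+O(1)\Big]\big(\mathbb E_S|\psi|^2\big)^{1/2}. \tag{11}
$$

Choose $\eta_x$ to be a constant combination of $\mathbf s_x\times\mathbf s_y$ and $\mathbf s_x\times(\mathbf s_x\times\mathbf s_y)$, with $y$ a neighbor of $x$ in $B$. This field is rotation covariant. At $\xi=0$ it can realize $\partial=\sum c_x(\partial_{u_x}+i\partial_{v_x})$ with arbitrary complex $c_x$, and then $|\eta|^2=\sum|c_x|^2$. The invariant functions $|\eta|^2$, $\partial G_\ell$ and $\partial\bar G_\ell$ converge in probability to their values at $\xi=0$.

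Insert $\psi=\theta_K(\sqrt\sigma G_\ell)$ in (11), where $\theta_K(y)=y\chi(|y|/K)$ and $\chi$ is a smooth cutoff equal to 1 near zero. Divide by $\sqrt\sigma$, pass to the limit, and then let $K\to\infty$. The derivatives of $\theta_K$ are bounded uniformly in $K$, so

$$
\Big|\sum c_x(f_x+ig_x)\Big|^2\le2\sum|c_x|^2\ \mathbb E_\infty|\ell^\infty|^2 .
$$

The choice $c_x=\overline{f_x+ig_x}$ proves (10) with the upper sign. Applying it to $\bar\ell$ gives the lower sign.

*The limiting covariance.* The translates of $\ell^\infty$ form a stationary field with a spectral measure $m_\ell$. The trigonometric polynomial $P=a_kb_k$ vanishes only at $0,\pm Q$, so the convolutions $Pu$ and $Pv$ belong to $\mathcal V$. Let $M$ be their joint $2\times2$ spectral measure divided by $P^2$, on the zone with these three points removed. There

$$
m_\ell=(\hat f,\hat g)M(\hat f,\hat g)^\dagger ,
$$

and $m_\ell$ may in addition have nonnegative atoms at the three points.

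Apply (10) to constant combinations of $Pu$ and $Pv$, multiplied by arbitrary trigonometric polynomials. The squared moduli of these polynomials approximate every nonnegative continuous function. Hence

$$
M\ge\Lambda_\pm\,dk,\qquad \Lambda_\pm=\frac12\begin{pmatrix}1&\mp i\\ \pm i&1\end{pmatrix},
$$

with $dk$ normalized. Test these inequalities on $e_\pm=(\sqrt a,\mp i\sqrt b)$ and average the two:

$$
aM_{uu}+bM_{vv}\ge\big[\tfrac12(a+b)+\varepsilon\big]\,dk .
$$

Fatou's lemma and $\int_qa_q=\int_qb_q=3$ now give

$$
\liminf\tfrac12\sigma\,\mathbb E_S[e_\triangle]\ \ge\ \tfrac12\int(aM_{uu}+bM_{vv})+\text{atoms}\ \ge\ \tfrac32+\tfrac12\int_q\varepsilon_q .
$$

Comparison with (9) forces equality throughout, which has three consequences.

First, $\sigma e_\triangle$ converges in mean as well as in law, and so it is uniformly integrable. Second, the atoms vanish for $d_b$ and $t_\triangle$, and hence for all $\ell$. Third, $(M-\Lambda_\pm dk)e_\pm^\dagger=0$. Since $e_+$ and $e_-$ form a basis, this determines

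$$
M=\mathrm{diag}\Big(\frac{r_k}2+\frac12,\ \frac1{2r_k}+\frac12\Big)dk . \tag{12}
$$

This is the covariance of $\mathbb E_0$ plus a white noise of variance $\frac12$. It does not depend on the subsequence.

*Proof of (8).* Suppose first that $F_1=0$. By invariance the Hessian of $F$ annihilates the zero modes, so $F_2=\sum c_{ij}\ell_i\ell_j$ with $\ell_i\in\mathcal V$. The difference $F-F(0)$ is $O(e_B)$, and it equals $\sum c_{ij}G_{\ell_i}G_{\ell_j}$ up to $O(e_B^{3/2})$. Uniform integrability and (12) give

$$
\sigma\,\mathbb E_S[F-F(0)]\to\mathbb E_0[F_2]+\tfrac14\Delta F(0).
$$

The last term comes from the white noise, and it is cancelled by the Laplacian in $W$. This proves (8) when $F_1=0$.

In general $F_1\in\mathcal V$. We can remove it by subtracting multiples of $G_\triangle$ and of $G_b-\frac13\sum_{b'\subset\triangle}G_{b'}$, where $\triangle$ contains $b$. The latter has linear term $d_b$, because the three $d_{b'}$ sum to zero. Both sides of (8) vanish for these functions. For the bond combination this holds because all bonds are equivalent. The function $G_\triangle$ is odd under a lattice reflection, and its quadratic part contains only products $uv$. This completes the proof.

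## The one-loop terms

It remains to evaluate the Gaussian averages that (8) puts into (7). Let $\xi(t)$ be the classical motion starting from $\xi$, and define

$$
R_A(p,t)=\sum_xe^{-ip\cdot x}\{\bar A_0,A_x(t)\}.
$$

Here the subscripts $0$ and $x$ are sites. We need the value of $R_A$ at $\xi=0$ and the average of its quadratic part. All series in $t$ are formal, and each coefficient involves finitely many sites. The Laplace transform $t^m/m!\to(i/z)^{m+1}$ turns the series of moments (7) into the expansion of $\int d\nu_k/(\lambda-z^2)$ at large $z$.

The canonical map $\xi_x\to-\xi_{-x}$ preserves $h$ and $\mathbb E_0$ and exchanges $w$ with $\bar w$. The sum over spin components therefore consists of three channels $(A,p)$, with weights

$$
(v,k)+\tfrac12(w,k-Q)+\tfrac12(w,-k-Q). \tag{13}
$$

Below, $a,b,\varepsilon$ are taken at $p$. The harmonic Green function is

$$
G=\frac1{\varepsilon^2-z^2}\begin{pmatrix}b&iz\\-iz&a\end{pmatrix}.
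$$

At leading order the channels are thus sharp lines,

$$
\nu^{(0)}_{v,p}(f)=af(\varepsilon^2),\qquad \nu^{(0)}_{w,p}(f)=bf(\varepsilon^2). \tag{14}
$$

Put $n_x=\frac12(u_x^2+v_x^2)$ and $(\delta u)_x=\sum_\alpha(u_{x+\alpha}-u_{x-\alpha})$. From (4),

$$
h_3=\tfrac{\sqrt3}2\sum_xn_x(\delta u)_x,\qquad w=1+iu-n-i\big(\tfrac16u^3+\tfrac12uv^2\big)+\dots
$$

The cubic force is $\Phi=\nabla h_3=\frac{\sqrt3}2(u\,\delta u-\delta n,\ v\,\delta u)$. Its mean is zero, so the second-order part of $\xi(t)$ also has mean zero.

For the quartic term, define

$$
I_0=\int_q\frac1{2r_q},\qquad I_1=\int_q\frac{\gamma_q}{2r_q},\qquad \kappa=\frac12\int_q\Big(r_q+\frac1{r_q}\Big).
$$

Using $\mathbb E_0d^2=2(I_0+2I_1)$, one contraction turns the quartic bracket of (4) into $-\frac12(I_0+I_1)d^2-\frac12I_1(v_x^2+v_y^2+v_xv_y)$. The mean Hessian of $h_4$ is therefore $\mathrm{diag}(a',b')$, with

$$
a'=-2(I_0+I_1)a_p,\qquad b'=-3I_1(2+\gamma_p). \tag{15}
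$$

The bracket $\{\bar A_0,A_x(t)\}$ equals $\nabla A_x(\xi(t))\cdot G_\xi(t)\nabla\bar A_0(\xi)$, where $G_\xi$ is the Green function of the motion linearized about $\xi(t)$. Its Duhamel series is $G-GUG+GUGUG-\dots$, with $U$ the Hessian of $h-h_2$ along the trajectory. Collecting the terms of degree two and averaging, we get

$$
\begin{aligned}
R^{(1)}_A={}&\mathcal B\big[A_2-\mathbf a^TG\Phi,\ \bar A_2-\Phi^TG\bar{\mathbf a}\big]-\mathbf a^TG\,\mathrm{diag}(a',b')\,G\bar{\mathbf a}\\
&+(\mathbb E_0\nabla A_3)^TG\bar{\mathbf a}+\mathbf a^TG\,\mathbb E_0\nabla\bar A_3 .
\end{aligned} \tag{16}
$$

Here $A_2,A_3$ are Taylor terms, and $\mathbf a=\nabla A_1$ is $(0,1)$ for $v$ and $(i,0)$ for $w$. The last line vanishes for $v$ and equals $-\kappa G_{uu}$ for $w$. The bubble $\mathcal B[\Theta,\Theta']$ is the transform of $\mathbb E_0\{\Theta'_0,\Theta_x(t)\}$ under the harmonic flow.

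For quadratic fields the bubble coincides with the Kubo function of free bosons. The fields $u_x$ and $v_x$ create a magnon $q$ with amplitudes $\sqrt{r_q/2}\,e^{-iq\cdot x}$ and $i\,e^{-iq\cdot x}/\sqrt{2r_q}$. Write $q'=p-q$ and $\Omega=\varepsilon_q+\varepsilon_{q'}$. If $\Theta(q,q')$ and $\Theta^\circ(q,q')$ are the amplitudes to create and to annihilate the pair, then

$$
\mathcal B[\Theta,\Theta']=\frac12\int_q\left[\frac{\Theta^\circ(q,q')\Theta'(q,q')}{\Omega-z}+\frac{\Theta(-q,-q')\Theta'^\circ(-q,-q')}{\Omega+z}\right].
$$

The creation amplitudes of $\Phi^u,\Phi^v,n$ are $iX,Y,Z$, and the annihilation amplitudes are their complex conjugates. With $r,\tau$ taken at $q$ and $r',\tau'$ at $q'$,

$$
Z=\frac{rr'-1}{2\sqrt{rr'}},\qquad Y=\frac{\sqrt3}2\,\frac{r\tau+r'\tau'}{\sqrt{rr'}},\qquad X=\frac{\sqrt3}2\Big[2\tau_pZ-\sqrt{rr'}\,(\tau+\tau')\Big]. \tag{17}
$$

Under reversal of the momenta, $X$ and $Y$ are odd and $Z$ is even. The bubble in (16) becomes

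$$
\frac1{2(\varepsilon^2-z^2)^2}\int_q\sum_\pm\frac{(C\mp zD)^2}{\Omega\mp z}.
$$

The functions $C$ and $D$, and a function $K$ that collects the other terms of (16), are as follows, with $\lambda=z^2$:

$$
\begin{array}{llll}
v:&C=aY,&D=X,&K=\lambda a'+a^2b',\\[2pt]
w:&C=(\varepsilon^2-\lambda)Z+bX,&D=Y,&K=b^2a'+\lambda b'+\kappa b(\varepsilon^2-\lambda).
\end{array} \tag{18}
$$

Combining the two signs gives

$$
R^{(1)}_A=\frac1{(\varepsilon^2-\lambda)^2}\left[\int_q\frac{\mathcal N(\lambda)}{\Omega^2-\lambda}-K(\lambda)\right],\qquad
\mathcal N=\Omega(C^2+\lambda D^2)-2\lambda CD . \tag{19}
$$

These integrals converge for every $p$. Indeed $r^{\pm1}=O(1/\varepsilon_q)$ and $r\tau=O(\varepsilon_q)$, so $X$, $Z$ and $Y/\Omega$ are all $O((\varepsilon_q\varepsilon_{q'})^{-1/2})$. The coefficients of the polynomial $\mathcal N$ are then $O(1/\varepsilon_q+1/\varepsilon_{q'})$.

By partial fractions, (19) is the Stieltjes transform of the distribution

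$$
\nu^{(1)}_{A,p}(f)=\int_q(\mathcal Nf)[\varepsilon^2,\varepsilon^2,\Omega^2]+\frac{d(Kf)}{d\lambda}(\varepsilon^2), \tag{20}
$$

where the square brackets denote a divided difference. If $f$ has a double zero at $\varepsilon^2$, this reduces to a positive two-magnon continuum,

$$
\nu^{(1)}_{A,p}(f)=\int_q\frac{\Omega\,\big(C(\Omega^2)-\Omega D\big)^2}{(\Omega^2-\varepsilon^2)^2}\,f(\Omega^2). \tag{21}
$$

## The excitation spectrum

Let $\nu_k^{(0)}$ and $\nu^{(1)}_k$ be the sums (13) of the channels (14) and (20). We can now establish the main result.

*For every $f\in C^6(\mathbb R)$ of polynomial growth, in the limit (2),*

$$
\nu_k(f)=\nu^{(0)}_k(f)+\frac1\sigma\,\nu^{(1)}_k(f)+o\Big(\frac1\sigma\Big), \tag{22}
$$

*uniformly over the allowed wave vectors $k$.*

For polynomial $f$, this is the content of (7), (8) and (20). The moments of $\nu_k^{(1)}$ are trigonometric polynomials in $k$, because the sum in (7) is finite.

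For general $f$, compactness allows us to consider a sequence of wave vectors converging to some $k_*$. Put $\pi_k(\lambda)=\prod_{j=-1}^1(\lambda-\varepsilon^2_{k+jQ})$ and write

$$
f=f_k+\pi_k^2g_k ,
$$

where $f_k$ is the Hermite interpolating polynomial of degree at most five. Its coefficients are bounded in $k$, so (22) holds for $f_k$. The function $g_k(\lambda)$ is a sixth divided difference of $f$. It is jointly continuous in $k$ and $\lambda$, even where lines cross, and its growth is uniformly polynomial.

Now $\pi_k^2\nu_k^{(0)}=0$. Hence the moments of the positive measures $\sigma\pi_k^2\nu_k$ converge to those of $\pi_{k_*}^2\nu^{(1)}_{k_*}$. By (21) the latter is a positive measure of compact support, and so it is determined by its moments. The method of moments [14] gives weak convergence, with every power of $\lambda$ uniformly integrable. The same holds for the measures $\pi_k^2\nu_k^{(1)}$. Thus $\sigma\nu_k(\pi_k^2g_k)$ and $\nu_k^{(1)}(\pi_k^2g_k)$ have the same limit, and (22) follows.

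We turn to the consequences, for a fixed $k$ that is allowed on all lattices of the sequence. Let $\varepsilon$ be the frequency of one of its lines. Let $\phi_\delta=\phi((\lambda-\varepsilon^2)/\delta)$, where $0\le\phi\le1$ is smooth, even, equal to 1 on $[-1,1]$ and of compact support. The function $\Omega(q)$ is real analytic off finitely many points and is not constant, so its level sets have measure zero.

Take $f=(\lambda-\varepsilon^2)\phi_\delta$. For small $\delta$ we have $\nu^{(0)}_k(f)=0$. By (20) and dominated convergence, a channel with its line at $\varepsilon$ contributes to $\nu_k^{(1)}(f)$ the amount

$$
K(\varepsilon^2)-\int_q\frac{\mathcal N(\varepsilon^2)}{\Omega^2-\varepsilon^2}\,\big(1-\phi_\delta(\Omega^2)\big), \tag{23}
$$

up to terms that vanish as $\delta\to0$. The contributions of the other channels vanish in this limit.

*Absence of the mass.* At $k=Q$ all three lines lie at $\varepsilon=0$, and the total weight tends to 9. In the two $w$ channels $K(0)=\mathcal N(0)=0$, because $a'=X=0$ at $p=0$ and $b=0$ at $p=Q$. In the $v$ channel, (23) tends to

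$$
a_Q^2\Big(b'_Q-\int_q\frac{Y^2}\Omega\Big). \tag{24}
$$

For $q+q'=Q$ one has $b_{q'}-a_q=\sqrt3\,\tau_q$. It follows that

$$
\Omega(rr'-1)=r(b_{q'}-a_q)+r'(b_q-a_{q'})=\sqrt3\,(r\tau+r'\tau'),
$$

which says that $Y=\Omega Z$. Since $r$ is even, $\tau$ is odd and $\tau_{Q-q}=\frac{3\sqrt3}2\gamma_q+\frac12\tau_q$,

$$
\int_q\frac{Y^2}\Omega=\int_qYZ=-\frac{\sqrt3}2\int_q\frac{\tau_{Q-q}}{r_q}=-\frac92I_1=b'_Q .
$$

So (24) is zero. For any $c>0$, the weight in $c^2/\sigma\le\lambda\le\delta$ is at most $\sigma\nu_Q(\lambda\phi_\delta)/c^2$, whose limit tends to zero with $\delta$. The weight above $\delta$ is $O(1/\sigma)$. Hence all but $o(1)$ of the weight at $\pm Q$ lies below the energy $cJ\sqrt S$.

*Absence of splitting.* For a line with $\varepsilon>0$, take $f=(\lambda-\varepsilon^2)^2\phi_\delta$. By (21), $\nu_k^{(1)}(f)\to0$ as $\delta\to0$, and Chebyshev's inequality applies in the same way. At $k=0$ the measure vanishes, since the total spin is conserved. We conclude that for every $k$ and every $c>0$,

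$$
\nu_k\Big\{\min_j|\omega-\varepsilon_{k+jQ}|\ge c\,\sigma^{-1/2}\Big\}\to0 . \tag{25}
$$

*Position of the line.* From now on suppose that $\varepsilon=\varepsilon_k$ differs from $\varepsilon_{k\pm Q}$. Define $V_\pm=(\sqrt{r_k}\,X\pm Y/\sqrt{r_k})/\sqrt2$, with $p=k$. In the $v$ channel,

$$
\frac{\mathcal N(\varepsilon^2)}{\Omega^2-\varepsilon^2}=a\varepsilon\Big(\frac{V_-^2}{\Omega-\varepsilon}+\frac{V_+^2}{\Omega+\varepsilon}\Big).
$$

By (23), the centroid of the line is displaced from $\varepsilon$ by $\varepsilon^{(1)}_k/\sigma$, where

$$
\varepsilon_k^{(1)}=\lim_{\delta\to0}\lim\frac{\sigma\,\nu_k\big((\lambda-\varepsilon^2)\phi_\delta\big)}{2\varepsilon a}
=\frac{ba'+ab'}{2\varepsilon}-\frac12\,\mathrm{P.V.}\!\int_q\Big(\frac{V_-^2}{\Omega-\varepsilon}+\frac{V_+^2}{\Omega+\varepsilon}\Big). \tag{26}
$$

This holds whenever the principal value defined by the cutoff in (23) exists. The energy $J(\sigma\varepsilon_k+\varepsilon_k^{(1)})$ is the real part of the on-shell result of Chernyshev and Zhitomirsky [4]. Indeed, $J\sqrt S\,V_\mp$ agree up to phases with their two cubic vertices, and $J[\varepsilon/2+(ba'+ab')/2\varepsilon]$ is their Hartree–Fock term.

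*Decay.* Away from the lines, $\sigma\nu_k$ converges to the continuum (21), which has no atoms. In the $v$ channel, $C-\Omega D=-\sqrt{2a\varepsilon}\,V_--(\Omega-\varepsilon)X$, and $X$ is square integrable. Suppose that the density

$$
\Gamma_k(\omega)=\frac\pi2\int_qV_-^2\,\delta(\omega-\Omega)
$$

is continuous at $\omega=\varepsilon_k$. Then (21) gives, for small fixed $\delta_0$,

$$
\lim_{\delta\to0}\ \delta\,\lim\ \frac\sigma{a_k}\,\nu_k\{\delta<|\omega-\varepsilon_k|<\delta_0\}=\frac2\pi\,\Gamma_k(\varepsilon_k). \tag{27}
$$

These are the wings of a Lorentzian whose half-width in energy is the golden rule rate $J\Gamma_k(\varepsilon_k)$.

For every sufficiently small $k\neq0$ the left side of (27), read as a lower limit, is positive, with no continuity assumption. To see this, we use the decay channel identified in [4] and put $q=Q+|k|y$. With $\hat k=k/|k|$,

$$
(\Omega-\varepsilon_k)/|k|=c_Q\big(|y|+|\hat k-y|\big)-c_0+O(|k|),
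$$

also in the $C^1$ sense near $y_0=\frac12(1+\sqrt2)\hat k$. The leading term vanishes at $y_0$ and has nonzero gradient there. By (17), $V_-$ is a nonzero multiple of

$$
r\tau+r'\tau'+r_k\tau_k+rr'r_k(\tau+\tau'-\tau_k)=\frac{c_Q}{\sqrt3}\,|k|\big(|y|-|\hat k-y|\big)+O(k^2),
$$

which does not vanish near $y_0$. The energy shell therefore contains a regular arc on which $V_-\ne0$. A neighborhood of this arc contributes a positive density around $\varepsilon_k$, and all other contributions to (21) are nonnegative. Finally, the three lines satisfy $\varepsilon_k\neq\varepsilon_{k\pm Q}$ because $c_0\ne c_Q$. In particular, the fraction of the weight of this magnon that is carried by a single sharp level cannot be $1-O(1/S)$.

## Discussion

We have proved the two-term expansion (22) for the full Hamiltonian (1), uniformly in the wave vector and with no restriction relating the volume to the spin. Its first term is the agreement with LSWT that was obtained within approximations in [6] and [7]. Its second term fixes the two-magnon continuum, the centroid of the magnon line and the strength of its decay wings. Only local order enters the proof, and it is derived from the energy. For this reason the result also holds at the positive temperatures allowed by (2), where there is no long-range order.

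Equation (24) shows where the mass of [6] comes from. The Hartree term $b'_Q$ is positive, and by itself it would open a gap of order $J\sqrt S$. It is cancelled by the bubble of $h_3$, which comes from the part of the Hamiltonian omitted there. Mattsson attributed the mass to this omission, and the cancellation is known in perturbation theory [3]. We now know that it takes place in the exact spectrum. Likewise, (25) shows that two branches of finite weight separated by an energy of order $J\sqrt S$, as in [8], cannot persist at large spin.

The computation in (16) is the first-order form of the truncated Wigner method [15], in which classical spins evolve from zero-point noise. Equations (7) and (8) justify that method to this order for the present equilibrium problem.

The result has limits. The test function in (22) is fixed on the scale $JS$ of the bandwidth. We therefore control the centroid and the wings of a line, but not its core on the scale $J$, and we have not proved an exponential decay law. For the same reason, (25) bounds the mass by $o(\sqrt S)$ without showing that it vanishes at finite spin. The compactness argument gives no rate for the remainder and says nothing about $S=\frac12$. Resolving the core of the line would require control of the dynamics for times of order $1/J$.
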